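\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathsf W}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Convergence of weak solutions to damped Euler equations]{Convergence to a single equilibrium of weak solutions to damped Euler equations with non-convex free energy}
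\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35D30, 35Q31, 35Q92, 49Q22}
\keywords{Damped Euler equations, Euler--Poisson system, Euler-alignment system, weak solutions, \L ojasiewicz inequality, convergence to equilibrium}

\begin{abstract}
The known convergence results for compressible Euler flows with friction and nonlocal forces rely on convexity of the free energy or on closeness to a stable state. In several dimensions they also require regular solutions. We remove these restrictions on the torus and in bounded convex domains of any dimension. For the isothermal pressure, and for a class of convex analytic pressures with $p'(0)>0$, every global weak solution with bounded internal energy which satisfies the energy inequality converges to a single equilibrium, at least at an algebraic rate. The density may be unbounded and may vanish, the equilibria may form continua, and the potentials need not be analytic. The two-dimensional isothermal Euler--Poisson system with attractive force is included. For isentropic gases the same conclusion holds if one limit point is free of vacuum. When friction is replaced by velocity alignment, we obtain convergence to a single travelling flock. The proof combines a second-order inequality for the Wasserstein distance, valid for all weak solutions, with the \L ojasiewicz inequality on a finite-dimensional family of regular comparison states.
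\end{abstract}

\maketitle

\section{Introduction}

A gas of interacting particles, with density $\rho$ and velocity $u$, is described by
\begin{align}
&\partial_t\rho+\Div(\rho u)=0, \label{E1}\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p(\rho)=-\rho\nabla\Phi[\rho]+\rho b \label{E2}
\end{align}
in $(0,\infty)\times\Omega$, with $\rho u\cdot\bn=0$ on $\partial\Omega$, where $\bn$ is the outward normal. We normalize the mass to one. The potential and the damping are
\begin{gather*}
\Phi[\rho]=V+\G\rho,\qquad \G\rho(x)=\int_\Omega G(x,y)\rho(y)\,dy,\\
b(x)=-\nu u(x)-\int_\Omega\psi(x,y)\big(u(x)-u(y)\big)\rho(y)\,dy .
\end{gather*}
If $G$ is a multiple of a Green function of the Laplacian, this is the damped Euler--Poisson system. In the attractive case it is the hydrodynamic counterpart of the Keller--Segel model. If $\nu=0$, it is the Euler-alignment system with pressure \cite{KMT} and attraction--repulsion forces. The internal energy, the free energy and the total energy are
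\[
U(\rho)=\int_\Omega H(\rho),\qquad F(\rho)=U(\rho)+\int_\Omega V\rho+\frac12\int_\Omega\rho\,\G\rho,\qquad E=\frac12\int_\Omega\rho|u|^2+F(\rho),
\]
where $H(r)=r\int_1^r p(s)s^{-2}\,ds$.

The energy $E$ decreases, so one expects the gas to come to rest. However, $F$ is in general not convex and its critical points are not isolated. Take, for instance, $\Omega=\R/\mathbb Z$, $p(\rho)=\rho$, $V=0$ and $G=-k\cos 2\pi(x-y)$ with $k>2$. Then the constant state is unstable and there is a circle of non-constant equilibria (see \cite{CGPS} for such phase transitions). The question we address is whether each solution selects one equilibrium. Since shocks form, it has to be asked for weak solutions.

Without interaction, the long-time behavior is well understood for small smooth solutions \cite{STW} and for bounded entropy solutions in one dimension \cite{HMP,PZ}. With interaction, the closest work is that of Carrillo, Choi and Tse \cite{CCT}. They differentiate the Wasserstein distance twice along the flow and obtain convergence to the global equilibrium under convexity assumptions on the potentials. Their computations are made for sufficiently regular solutions, and are justified for particular one-dimensional examples. Smooth solutions near a stable constant state, with attractive Riesz interaction, are studied in \cite{CJL}. For the \emph{viscous} system, Carrillo, Wr\'oblewska-Kami\'nska and Zatorska \cite{CWZ} prove that the limit points of weak solutions are stationary. To identify one limit they assume that the stationary state is unique up to translations and that the center of mass converges. For alignment models, convergence is known for regular solutions without potential \cite{Choi}, for classical pressureless solutions \cite{CCKT}, and for one-dimensional entropy solutions without potential whose density stays between two positive constants \cite{ACC}. To our knowledge, convergence for a general non-convex free energy has remained open, even for bounded entropy solutions in one dimension.

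The usual tool for non-isolated equilibria is the \L ojasiewicz--Simon inequality \cite{Loj,Simon}. It has been applied to damped wave equations \cite{HJ}, to the Keller--Segel system \cite{FLP}, and to the McKean--Vlasov equation with analytic potentials \cite{CJS}, which is the overdamped limit of the isothermal system \eqref{E1}--\eqref{E2}. For weak solutions of parabolic problems the argument can be closed with an energy inequality alone \cite{FS,GP}. In \cite{GP} the gradient inequality is used only at the times when a bound on the dissipation makes the solution regular. We also apply it only at regular states controlled by the dissipation. For the Euler equations, however, these cannot be values of the solution. The dissipation contains no derivatives, and at a fixed time it says nothing about the density. Nor is there any smoothing or uniqueness to rely on, as convex integration shows \cite{CFGS}.

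Our argument has three steps. We cut time into the intervals $[n,n+1]$ and set
\begin{equation}\label{kappa}
\kappa_n=\int_n^{n+1}\!\!\int_\Omega\rho|u|^2\,dx\,dt .
\end{equation}
First, we extend the second-order Wasserstein inequality of \cite{CCT} to all weak solutions. Mollifying \eqref{E2} produces a positive semidefinite stress, which has a good sign against the Hessian of a Brenier potential. This pairing is the mechanism of Serre's compensated integrability \cite{Serre}, and, as there, it controls $\rho^{1/d}p(\rho)$. This gain lets us treat singular kernels.

Second, we associate with finitely many moments of $\rho(n)$ a positive Lipschitz density $\sigma$. We show that the first variation of $F$ at $\sigma$ is $O(\sqrt{\kappa_n})$, and that the average of $E$ over the interval is at most $F(\sigma)+O(\kappa_n)$. Thus the dissipation controls the energy stored in oscillations, concentrations and vacuum regions.

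Third, the finite-dimensional \L ojasiewicz inequality at $\sigma$ gives
\[
\big(E(n+1)-E_\infty\big)^{1-\theta}\le C\sqrt{\kappa_n},\qquad E_\infty=\lim_{t\to\infty}E(t).
\]
It follows that $\sum_n\sqrt{\kappa_n}<\infty$, so the trajectory has finite length. As in \cite{GG}, only the local part of the energy has to be analytic, because the rest is a quadratic polynomial in $\rho$.

Section~\ref{pre} collects notation, assumptions and the definition of weak solution. The results are stated in Section~\ref{main} and proved in Section~\ref{proofs}. Section~\ref{concl} lists what remains open. Two lemmas which do not involve the dynamics are proved in the Appendix.

\section{Preliminaries}\label{pre}

\subsection{Notation and functional setting}
We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, $\PP$ for the set of probability densities on $\Omega$, and $\W$ for the quadratic Wasserstein distance. On a torus, $|x-y|$ is the geodesic distance. The symbol $\eps_M$ denotes a quantity which tends to zero as $M\to\infty$. Like the constant $C$, it may change from line to line.

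We regard a bounded convex domain $\Omega$ as a subset of a flat torus $\T$ of side larger than $4\diam\Omega$. This does not change $\W$ on $\PP$. In the periodic case $\T=\Omega$. We use the following standard facts.

\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item\label{N1} \textbf{Optimal maps} \cite{Cor,CMS,San}. Let $\rho,\sigma$ be probability densities on $\T$. There is a Kantorovich potential $\varphi$ on $\T$, with $D^2\varphi\le I$ as a measure and $|\nabla\varphi|\le\diam\T$, such that $T=\mathrm{id}-\nabla\varphi$ pushes $\rho$ to $\sigma$ and $\W^2(\rho,\sigma)=\int\rho|\nabla\varphi|^2$. Almost everywhere on $\{\rho>0\}$, the \emph{displacement} $\nabla\varphi$ is uniquely determined, $|\nabla\varphi(x)|=\dist(x,T(x))$, and
\[
\rho=\sigma(T)\det(I-\nabla^2\varphi).
\]
Here $\nabla^2\varphi$ is the absolutely continuous part of $D^2\varphi$. If $\W(\rho_k,\rho)\to0$, every uniform limit of potentials for $(\rho_k,\sigma)$ is a potential for $(\rho,\sigma)$. By semiconcavity, the displacements therefore converge in measure on $\{\rho>0\}$.

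\item\label{N2} \textbf{Continuity equation} \cite[Chapter 8]{AGS}. A solution of \eqref{E1} with unit mass, no boundary flux and $(\int\rho|u|^2)^{1/2}$ locally integrable in time has a $\W$-continuous representative. It satisfies $\W(\rho(s),\rho(t))\le\int_s^t(\int\rho|u|^2)^{1/2}$.

\item\label{N3} \textbf{Moments.} Let $(e_j)_{j\ge1}$ be an orthonormal basis of the mean-zero functions in $L^2(\Omega)$, formed by eigenfunctions of the Neumann or periodic Laplacian, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Put $P_Nw=(\int we_j)_{j\le N}\in\R^N$. If $w\in L^2$ has mean zero and $-\Delta\zeta=w$ with these boundary conditions, then
\begin{equation}\label{Hm1}
\|\nabla\zeta\|_2^2\le\lambda_1^{-1}|P_Nw|^2+\lambda_{N+1}^{-1}\|w\|_2^2 .
\end{equation}
\end{enumerate}

\subsection{Main assumptions}
The following hypotheses are in force throughout.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
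\item $\Omega$ is the torus $\R^d/\mathbb Z^d$ or a bounded convex domain of $\R^d$ with smooth boundary, and $d\ge1$.
\item\label{A2} The pressure $p\in C^1([0,\infty))\cap C^2((0,\infty))$ is convex, $p(0)=0$, $p>0$ on $(0,\infty)$, and $p\le C(1+|H|)$.
\item\label{A3} $V\in W^{2,\infty}(\Omega)$. The kernel $G$ is symmetric and continuous off the diagonal of $\overline\Omega\times\overline\Omega$, $G(\cdot,y)\in W^{1,1}(\Omega)$, and $\G$ is bounded from $W^{1,\infty}(\Omega)$ to $W^{2,\infty}(\Omega)$. For some $\alpha\in(0,d)$,
\[
|\nabla_xG(x,y)|\le C|x-y|^{-\alpha},\qquad
|G(x,y)|\le C\begin{cases}1+\big|\log|x-y|\big|&\text{if }\alpha\le1,\\ |x-y|^{1-\alpha}&\text{if }\alpha>1.\end{cases}
\]
If $\alpha>1$, we also require $p(r)\ge cr^\gamma$ for $r\ge1$, with $c>0$ and $\gamma>1+\frac{\alpha-1}d$.
\item\label{A4} The weight $\psi\ge0$ is bounded, measurable and symmetric. Either (a) $\nu>0$, or (b) $\nu=0$, $\Omega$ is the torus, $V=0$, $\inf\psi>0$, and $G$ and $\psi$ depend only on $x-y$.
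\end{enumerate}

By \ref{A2}, $p(r)/r$ is nondecreasing and $H$ is continuous on $[0,\infty)$, with $H(0)=0$. Moreover
\[
H''(r)=\frac{p'(r)}r>0,\qquad H'(r)=\frac{H(r)+p(r)}r,\qquad H(r)\ge p(1)\,r\log r .
\]
In particular $H'(\infty)=\infty$, and $H'(0+)=-\infty$ if $p'(0)>0$. We fix
\[
q=\frac{2d}{2d-\alpha}\in(1,2),\qquad q'=\frac{2d}\alpha>2 .
\]

\begin{remark}\label{examples}
Assumption \ref{A2} holds for $p(r)=a_1r+a_2r^\gamma$ with $\gamma>1$ and $a_1,a_2\ge0$ not both zero. Assumption \ref{A3} holds, with no further condition on $p$, for symmetric $C^2$ kernels, and on the torus for even convolution kernels which are Lipschitz or have a logarithmic singularity. It also holds for $\G=\beta(-\Delta)^{-1}$, $\beta\in\R$, with periodic, Neumann or Dirichlet conditions, by the classical Green function and Schauder estimates. In this case there is no further condition on $p$ if $d\le2$. If $d\ge3$, the condition is $\gamma>2-\frac2d$, which is the whole range in which pressure dominates attraction.
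\end{remark}

\subsection{Global weak solutions}
Set $\Pi=\rho u\otimes u+p(\rho)I$, $g=\rho b-\rho\nabla\Phi[\rho]$, and
\[
D=\nu\int_\Omega\rho|u|^2+\frac12\iint_{\Omega\times\Omega}\psi(x,y)|u(x)-u(y)|^2\rho(x)\rho(y)\,dx\,dy .
\]

\begin{definition}\label{def}
A pair $(\rho,u)$ is a \emph{global weak solution} if:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\rho(t)\in\PP$ for a.e.\ $t$, the functions $H(\rho)$ and $\rho|u|^2$ belong to $L^\infty(0,\infty;L^1(\Omega))$, and $\rho\nabla\Phi[\rho]\in L^1_{\rm loc}((0,\infty);L^1(\Omega))$;
\item for all smooth functions $\phi$ and vector fields $\xi$ with compact support in $(0,\infty)\times\overline\Omega$ and $\xi\cdot\bn=0$ on $\partial\Omega$,
\[
\iint\big(\rho\,\partial_t\phi+\rho u\cdot\nabla\phi\big)=0,\qquad
\Lambda(\xi):=\iint\big(\rho u\cdot\partial_t\xi+\Pi:\nabla\xi+g\cdot\xi\big)=0;
\]
\item for almost all $0<s<t$,
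\begin{equation}\label{EI}
E(t)+\int_s^tD\le E(s).
\end{equation}
\end{enumerate}
\end{definition}

Inequality \eqref{EI} is the only admissibility condition. We do not address existence here; see \cite{PZ,ACC0} for one-dimensional entropy solutions in particular cases, and \cite{CFGS} for convex integration.

\begin{remark}\label{coercive}
The uniform bounds in (i) follow from a bound on $E$ whenever $U\le C(1+|F|)$ on $\PP$. This holds if $G$ is bounded below. It holds if $\alpha>1$, since then $\iint|G|\rho\rho\le C\int\rho^{1+(\alpha-1)/d}$ by the Hardy--Littlewood--Sobolev and H\"older inequalities. By the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}, it also holds if $G\ge a\log|x-y|-C$ with $0\le a<2d\,p(1)$. For $d=2$, $p(\rho)=\rho$ and $\G=-\beta(-\Delta)^{-1}$ with periodic or Dirichlet conditions, this is the subcritical range $\beta<8\pi$. For larger $\beta$, our results apply to the solutions whose entropy stays bounded.
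\end{remark}

Given a global weak solution, fix $C_0$ such that $\rho(t)$ lies in
\[
\K=\{\rho\in\PP:\ U(\rho)\le C_0\}
\]
for a.e.\ $t$. We use the $\W$-continuous representative of $\rho$ and the right-continuous representative of $E$. Then \eqref{EI} holds for all $0<s<t$. By Lemma~\ref{static}(i), for every $t>0$ we have
\begin{equation}\label{FE}
\rho(t)\in\K,\qquad F(\rho(t))\le E(t).
\end{equation}
Hence $E$ decreases to a finite limit $E_\infty$. We put $e(t)=E(t)-E_\infty$. Constants may depend on the solution, but never on time.

\section{Main results}\label{main}

Let $(\rho,u)$ be a global weak solution. For $L\in[1,\infty)$ define
\[
R_L(\rho)=\frac1{4L^{1/d}}\int_{\{\rho>4^dL\}}\rho^{1/d}p(\rho)\,dx,
\]
and set $R_\infty=0$. Our first result does not use the energy inequality (see Section~\ref{pf1} for the proof).

\begin{proposition}\label{EVI}
Let $\sigma\in\PP$ satisfy $U(\sigma)<\infty$ and $\sigma\le L$, where $L\in[1,\infty]$. Let $v(t)$ be the displacement from $\rho(t)$ to $\sigma$. Then $R_L(\rho)$ is locally integrable in time and, in the sense of distributions on $(0,\infty)$,
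\begin{equation}\label{evi}
\frac{d^2}{dt^2}\,\frac12\W^2(\rho,\sigma)+U(\rho)-U(\sigma)+R_L(\rho)\le\int_\Omega\big(\rho|u|^2+g\cdot v\big)\,dx .
\end{equation}
\end{proposition}

Taking $\sigma$ constant and using Lemma~\ref{static}(iii), we see that $\rho(t)\in L^q$ for a.e.\ $t$. In case (b) of \ref{A4}, the integral $\iint\nabla_xG(x,y)\rho(x)\rho(y)$ is therefore absolutely convergent for a.e.\ $t$, and it vanishes by antisymmetry. Since also $\int\rho b=0$, the momentum $\bar u=\int\rho u$ is constant. In case (a) we set $\bar u=0$.

The pair $\big(\rho(t,x+t\bar u),\,u(t,x+t\bar u)-\bar u\big)$ is again a global weak solution, with energy $E-\frac12|\bar u|^2$. \emph{Except in the statement of Theorem~\ref{thm}, we always work in this frame.} There $D\ge\nu_0\int\rho|u|^2$, with $\nu_0=\nu$ in case (a) and $\nu_0=\inf\psi$ in case (b). By \eqref{EI} and \ref{N2}, the numbers \eqref{kappa} satisfy
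\begin{equation}\label{basic}
\nu_0\kappa_n\le e(n)-e(n+1)\to0,\qquad \W(\rho(s),\rho(t))\le\sqrt{\kappa_n}\quad\text{for }s,t\in[n,n+1].
\end{equation}
In this frame we define the $\omega$-limit set
\[
\omega(\rho)=\{\rho_*\in\K:\ \W(\rho(t_k),\rho_*)\to0\text{ for some sequence }t_k\to\infty\}.
\]
It is nonempty because $\K$ is compact.

\begin{definition}
An \emph{equilibrium} is a density $\rho_*\in\PP\cap C(\overline\Omega)$ such that
\begin{equation}\label{stat}
\nabla p(\rho_*)+\rho_*\nabla\Phi[\rho_*]=0\quad\text{in }\mathcal D'(\Omega).
\end{equation}
It is \emph{free of vacuum} if $\rho_*>0$ on $\overline\Omega$. We write $\mu[\sigma]=H'(\sigma)+\Phi[\sigma]$ for the first variation of $F$ at a positive density $\sigma$.
\end{definition}

The next lemma requires no analyticity (see Section~\ref{pf2}).

\begin{lemma}\label{omega}
Every $\rho_*\in\omega(\rho)$ is an equilibrium, and $F(\rho_*)=E_\infty$. If $t_k\to\infty$ and $\W(\rho(t_k),\rho_*)\to0$, then
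\begin{equation}\label{strong}
\rho(t_k)\to\rho_*,\qquad H(\rho(t_k))\to H(\rho_*),\qquad p(\rho(t_k))\to p(\rho_*)\qquad\text{in }L^1(\Omega).
\end{equation}
If $p'(0)>0$, then $\rho_*$ is free of vacuum. Whenever $\rho_*$ is free of vacuum, it is Lipschitz and $\mu[\rho_*]$ is constant.
\end{lemma}

The central estimate is the following (see Section~\ref{pf3}).

\begin{lemma}\label{key}
Let $p$ be real analytic on $(0,\infty)$, and let $\rho_*\in\omega(\rho)$ be free of vacuum. There exist $\theta\in(0,\frac12]$, $\eta>0$, $C>0$ and $n_0\in\mathbb N$ such that
\begin{equation}\label{keyineq}
e(n+1)^{1-\theta}\le C\sqrt{\kappa_n}\qquad\text{whenever }n\ge n_0\text{ and }\W(\rho(n),\rho_*)\le\eta .
\end{equation}
\end{lemma}

In Section~\ref{pf4} we deduce our main result.

\begin{theorem}\label{thm}
Assume {\rm(A1)--(A4)}, let $p$ be real analytic on $(0,\infty)$, and let $(\rho,u)$ be any global weak solution. Suppose that $p'(0)>0$ or, more generally, that some element of $\omega(\rho)$ is free of vacuum. Then $\omega(\rho)=\{\rho_\infty\}$ for a single equilibrium $\rho_\infty$, and
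\[
\lim_{t\to\infty}\|\rho(t,\cdot+t\bar u)-\rho_\infty\|_1=0,\qquad \operatorname*{ess\,lim}_{t\to\infty}\int_\Omega\rho|u-\bar u|^2\,dx=0 .
\]
Moreover, there are $\theta\in(0,\frac12]$ and $c,C>0$ such that, for $t\ge1$,
\[
\W\big(\rho(t,\cdot+t\bar u),\rho_\infty\big)+e(t)^\theta\le
\begin{cases}Ct^{-\theta/(1-2\theta)}&\text{if }\theta<\frac12,\\ C\exp(-ct)&\text{if }\theta=\frac12.\end{cases}
\]
\end{theorem}

\begin{remark}
For an isothermal gas the theorem contains no hypothesis on the equilibria. By Remark~\ref{examples}, it applies in every dimension to regular and logarithmic interactions of either sign, and for $d\le2$ to the Euler--Poisson system. In case (b) of \ref{A4}, it says that every weak solution approaches one travelling flock $\big(\rho_\infty(x-t\bar u),\bar u\big)$.
\end{remark}

\begin{remark}
For $p(r)=r^\gamma$ with $\gamma>1$, the hypothesis concerns one limit point only. The solution itself may contain vacuum at all times. On the torus, the hypothesis holds automatically if $\operatorname{osc}V+\operatorname{osc}G<\frac\gamma{\gamma-1}$. Indeed, by \eqref{stat}, the function $\frac\gamma{\gamma-1}\rho_*^{\gamma-1}+\Phi[\rho_*]$ is constant on the component of $\{\rho_*>0\}$ which contains a maximum point of $\rho_*$. Since $\max\rho_*\ge1$, this component cannot have a boundary point.
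\end{remark}

\section{Proofs of the main results}\label{proofs}

\subsection{The \L ojasiewicz inequality}
We need only the finite-dimensional version.

\begin{proposition}[\cite{Loj}]\label{Loj}
Let $\Gamma$ be real analytic near $m_*\in\R^N$. There are $\theta\in(0,\frac12]$ and $C>0$ such that $|\Gamma(m)-\Gamma(m_*)|^{1-\theta}\le C|\nabla\Gamma(m)|$ for all $m$ near $m_*$.
\end{proposition}

\subsection{Proof of Proposition \ref{EVI}}\label{pf1}
By Definition~\ref{def} and \ref{A2}, both $\Pi$ and $g$ belong to $L^1_{\rm loc}((0,\infty);L^1(\Omega))$.

\emph{Step 1: the reaction of the wall.} Suppose that $\partial\Omega\ne\emptyset$. The functional $\Lambda$ is defined for every smooth $\xi$ with compact support in $(0,\infty)\times\overline\Omega$, and it depends only on the normal trace $f=\xi\cdot\bn$. Assume that $f\ge0$. Extend $f$ and $\bn$ constantly along normals, and set
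\[
\xi_\tau=f\,\vartheta\big(\dist(x,\partial\Omega)/\tau\big)\,\bn ,
\]
where $\vartheta$ is smooth and nonincreasing, $\vartheta(0)=1$, and $\vartheta=0$ on $[1,\infty)$. The field $\xi_\tau$ is supported in a layer of width $\tau$, where $\nabla\xi_\tau=\tau^{-1}f|\vartheta'|\,\bn\otimes\bn+O(1)$. Since $\Pi\ge0$, we get $\Lambda(\xi)=\Lambda(\xi_\tau)\ge-o(1)$ as $\tau\to0$.

Thus $\Lambda(\xi)=\int\xi\cdot\bn\,d\lambda$ for a nonnegative Radon measure $\lambda$ on $(0,\infty)\times\partial\Omega$. After extension by zero,
\begin{equation}\label{ext}
\partial_t\rho+\Div(\rho u)=0,\qquad\partial_t(\rho u)+\Div\Pi=g-\bn\lambda\qquad\text{in }\mathcal D'((0,\infty)\times\T).
\end{equation}
In the periodic case \eqref{ext} holds with $\lambda=0$.

\emph{Step 2: mollification.} Fix a nonnegative $\chi\in C_c^\infty(0,\infty)$. A subscript $\eps$ denotes convolution with the product of a standard mollifier in time and the heat kernel of $\T$ at time $\eps$. For small $\eps$ and for times near $\operatorname{supp}\chi$, the density $\rho_\eps$ is smooth and positive. Define
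\[
u^\eps=\frac{(\rho u)_\eps}{\rho_\eps},\qquad S^\eps=\Pi_\eps-\rho_\eps u^\eps\otimes u^\eps-p(\rho_\eps)I .
\]
The Cauchy--Schwarz inequality gives $(\rho u\otimes u)_\eps\ge\rho_\eps u^\eps\otimes u^\eps$, and Jensen's inequality gives $(p(\rho))_\eps\ge p(\rho_\eps)$. Hence $S^\eps\ge0$. By \eqref{ext}, $\rho_\eps$ is transported by $u^\eps$, and the acceleration $a^\eps=\partial_tu^\eps+u^\eps\cdot\nabla u^\eps$ satisfies
\begin{equation}\label{acc}
\rho_\eps a^\eps=-\Div S^\eps-\nabla p(\rho_\eps)+g_\eps-(\bn\lambda)_\eps .
\end{equation}

Let $y_\eps(t)=\frac12\W^2(\rho_\eps(t),\sigma)$ and fix $t_0$. Let $\varphi=\varphi_{\eps,t_0}$ be a potential for $(\rho_\eps(t_0),\sigma)$. Let $X_t$ be the flow of $u^\eps$, lifted to $\R^d$, with $X_{t_0}=\mathrm{id}$. Then
\[
y_\eps(t)\le Y(t):=\frac12\int_\T|X_t(x)-x+\nabla\varphi(x)|^2\rho_\eps(t_0,x)\,dx ,
\]
with equality at $t=t_0$. For fixed $\eps$, the derivative $Y''$ is bounded uniformly in $t$ and $t_0$. So $y_\eps$ is semiconcave, the singular part of $y_\eps''$ is nonpositive, and for a.e.\ $t_0$,
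\begin{equation}\label{ypp}
y_\eps''(t_0)\le Y''(t_0)=\int_\T\rho_\eps|u^\eps|^2+\int_\T\rho_\eps a^\eps\cdot\nabla\varphi .
\end{equation}

\emph{Step 3: the terms of \eqref{acc}.} Since $S^\eps\ge0$ and $D^2\varphi\le I$,
\begin{equation}\label{stress}
-\int_\T\Div S^\eps\cdot\nabla\varphi\le\int_\T\tr S^\eps=\int_\T\Big((\rho|u|^2)_\eps-\rho_\eps|u^\eps|^2+d\big[(p(\rho))_\eps-p(\rho_\eps)\big]\Big).
\end{equation}

For the pressure we follow McCann's proof of displacement convexity \cite{McC}, but keep a remainder. Let $J=\det(I-\nabla^2\varphi)=\rho_\eps/\sigma(T)$, so that $J\ge\rho_\eps/L$. Since $p(s)/s$ is nondecreasing,
\[
U(\sigma)-U(\rho_\eps)=\int_\T\rho_\eps\int_{\rho_\eps}^{\rho_\eps/J}\frac{p(s)}{s^2}\,ds\,dx\ge-\int_\T p(\rho_\eps)\log J ,
\]
where $U(\rho_\eps)=\int_\T H(\rho_\eps)$. The function $s-1-\log s$ is nonnegative, and it is at least $s/4$ for $s\ge4$. By the inequality between arithmetic and geometric means,
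\[
-\tr\nabla^2\varphi\ge d\,(J^{1/d}-1)\ge\log J+\tfrac14J^{1/d}\one_{\{J\ge4^d\}} .
\]
As the singular part of $D^2\varphi$ is nonpositive, we obtain
\begin{equation}\label{press}
-\int_\T\nabla p(\rho_\eps)\cdot\nabla\varphi\le\int_\T p(\rho_\eps)\tr\nabla^2\varphi\le U(\sigma)-U(\rho_\eps)-R_L(\rho_\eps).
\end{equation}

For the wall term, let $z\in\partial\Omega$. For a.e.\ $x\in\R^d$ with $|x-z|\le\diam\Omega$, the choice of $\T$ ensures that $x-\nabla\varphi(x)\in\overline\Omega$. Convexity gives $(x-\nabla\varphi(x)-z)\cdot\bn(z)\le0$. Since $\nabla\varphi$ is bounded, it follows that
\[
-\nabla\varphi(x)\cdot\bn(z)\le C|x-z|\qquad\text{for a.e. }x\in\T .
\]
The first moment of the heat kernel is $O(\sqrt\eps)$, and $\lambda$ is locally finite. Therefore
\begin{equation}\label{wall}
-\int\chi\int_\T(\bn\lambda)_\eps\cdot\nabla\varphi_{\eps,t}\,dx\,dt\le C_\chi\sqrt\eps .
\end{equation}

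\emph{Step 4: the limit.} Combining \eqref{acc}--\eqref{wall}, we find
\begin{multline*}
\int\chi''y_\eps+\int\chi\Big(U(\rho_\eps)-U(\sigma)+R_L(\rho_\eps)+d\int_\T p(\rho_\eps)\Big)\\
\le\int\chi\int_\T\Big((\rho|u|^2)_\eps+d\,(p(\rho))_\eps+g_\eps\cdot\nabla\varphi_{\eps,t}\Big)+C_\chi\sqrt\eps .
\end{multline*}
We have $\W(\rho_\eps(t),\rho(t))\to0$ for each $t$, and $\rho_\eps\to\rho$ a.e.\ along a sequence. The integrands depending on $\rho_\eps$ on the left are lower semicontinuous functions of $\rho_\eps$ and are bounded below, so Fatou's lemma applies. On the right, the mollifications converge in $L^1$. The fields $\nabla\varphi_{\eps,t}$ are uniformly bounded and, by \ref{N1}, converge in measure to $v(t)$ on $\{\rho(t)>0\}$. Outside this set $g(t)=0$. In the limit the two integrals of $p(\rho)$ cancel, and \eqref{evi} follows. \qed

\subsection{Proof of Lemma \ref{omega}}\label{pf2}
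Fix once and for all a nonnegative $\chi\in C_c^\infty(0,1)$ with integral one, and write
\[
\av f_n=\int\chi(t-n)f(t)\,dt .
\]
Let $y=\frac12\W^2(\rho,\sigma)$. By \eqref{basic}, $|y(t)-y(s)|\le\kappa_n+y(s)$ for $s,t\in[n,n+1]$. Since $\int\chi''=0$, averaging in $s$ gives
\[
\Big|\int\chi''(t-n)y(t)\,dt\Big|\le C\big(\kappa_n+\av y_n\big).
\]
Also $\int\rho|b|^2\le C\int\rho|u|^2$ and $\int\rho|v|^2=2y$. Thus Proposition~\ref{EVI} yields
\begin{equation}\label{window}
\Big\langle U(\rho)-U(\sigma)+R_L(\rho)+\int_\Omega\rho\nabla\Phi[\rho]\cdot v\Big\rangle_n\le C_1\Big(\kappa_n+\av{\W^2(\rho,\sigma)}_n\Big),
\end{equation}
with $C_1$ independent of $n$, $\sigma$ and $L$. We shall also use that, for any vector field $Z$ and any $M>0$,
\begin{equation}\label{split}
\Big|\int_\Omega\rho Z\cdot v\Big|\le C\Big(\sqrt M\,\W(\rho,\sigma)+\|\rho\one_{\{\rho>M\}}\|_q\Big)\|Z\|_{q'} .
\end{equation}
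To see this, apply the Cauchy--Schwarz inequality on $\{\rho\le M\}$. On its complement, apply H\"older's inequality and the bound on $|v|$.

\emph{Step 1: higher integrability.} Take $\sigma=1/|\Omega|$ and $L=\max\{1,1/|\Omega|\}$ in \eqref{window}. By Lemma~\ref{static}(ii) and (iii), for large $M$,
\[
\av{R_L(\rho)}_n\le C+C\av{\|\rho\|_q^2}_n\le C_M+\eps_M\av{R_L(\rho)}_n .
\]
The left side is finite by Proposition~\ref{EVI}, so it is bounded uniformly in $n$. Using Lemma~\ref{static}(iii) again, we get
\begin{equation}\label{tails}
\sup_n\av{\|\rho\|_q^2}_n<\infty,\qquad\sup_n\av{\|\rho\one_{\{\rho>M\}}\|_q^2}_n\le\eps_M .
\end{equation}

\emph{Step 2: the energy and strong convergence.} Let $\W(\rho(t_k),\rho_*)\to0$ with $t_k\to\infty$, and put $n_k=\lfloor t_k\rfloor$. By \eqref{basic}, $\W(\rho(t),\rho_*)\to0$ uniformly for $t\in[n_k,n_k+1]$. Use \eqref{window} with $\sigma=\rho_*$ and $L=\infty$. By \eqref{split}, Lemma~\ref{static}(ii) and \eqref{tails}, the force term tends to zero: let first $k\to\infty$ and then $M\to\infty$. Hence
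\[
\limsup_k\av{U(\rho)}_{n_k}\le U(\rho_*).
\]
Since $F-U$ is continuous on $\K$ and $\kappa_{n_k}\to0$, this gives $E_\infty=\lim_k\av E_{n_k}\le F(\rho_*)$. On the other hand, by lower semicontinuity and \eqref{FE},
\[
F(\rho_*)\le\liminf_kF(\rho(t_k))\le\limsup_kF(\rho(t_k))\le E_\infty .
\]
So $F(\rho_*)=E_\infty$ and $U(\rho(t_k))\to U(\rho_*)$.

By weak lower semicontinuity of $U$, the nonnegative functions
\[
\tfrac12H(\rho(t_k))+\tfrac12H(\rho_*)-H\big(\tfrac12\rho(t_k)+\tfrac12\rho_*\big)
\]
then tend to zero in $L^1$. Strict convexity of $H$ implies that $\rho(t_k)\to\rho_*$ in measure. As $H$ is bounded below, Scheff\'e's lemma gives the first two limits in \eqref{strong}. The third follows from $p\le C(1+|H|)$ and Vitali's theorem.

\emph{Step 3: the stationary equation.} Step 2 applies to any choice of times in $[n_k,n_k+1]$. So the limits \eqref{strong} are uniform on these intervals. Together with \eqref{tails} and truncation at height $M$, this shows that $\rho_*\in L^q$ and $\av{\|\rho-\rho_*\|_q^2}_{n_k}\to0$.

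Now test the momentum equation with $\chi(t-n_k)\xi_0(x)$, where $\xi_0\in C_c^\infty(\Omega;\R^d)$. The terms containing $u$ tend to zero with $\kappa_{n_k}$. The pressure converges by \eqref{strong}, and the potential force converges by Lemma~\ref{static}(ii). We obtain \eqref{stat}, with $\rho_*\nabla\Phi[\rho_*]\in L^1$.

\emph{Step 4: regularity and positivity.} By \eqref{stat}, $p(\rho_*)\in W^{1,1}$. For $0<a<a'$, the function
\[
f_{a,a'}=H'\big(\min\{\max\{\rho_*,a\},a'\}\big)
\]
is a Lipschitz, piecewise $C^1$ function of $p(\rho_*)$. Since $H''/p'=1/r$, the chain rule gives
\begin{equation}\label{trunc}
\nabla f_{a,a'}=-\one_{\{a<\rho_*<a'\}}\nabla\Phi[\rho_*].
\end{equation}

We claim that $\nabla\Phi[\rho_*]\in L^{s_1}$ for some $s_1>d$. Suppose that $\rho_*\in L^s$ with $s>1$, which is true for $s=q$. By Young's inequality, $\nabla\Phi[\rho_*]\in L^{s_1}$ for all $s_1\in[1,\infty)$ with
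\[
\frac1{s_1}>\frac1s-1+\frac\alpha d .
\]
The claim follows if $\frac1s<1-\frac{\alpha-1}d$, and in particular if $\alpha\le1$. Otherwise $\alpha>1$, and $\frac1{s_1}=\frac1d+\frac{\alpha-1}{ds}$ is admissible. Fix $a>\max\{1,1/|\Omega|\}$. Then $f_{a,a'}=H'(a)$ on a set of positive measure independent of $a'$. By \eqref{trunc} and the Sobolev--Poincar\'e inequality, $f_{a,a'}$ is bounded in $L^{ds/(\alpha-1)}$ uniformly in $a'$. Since $H'(r)\ge cr^{\gamma-1}$ for $r\ge1$, the exponent $s$ can be multiplied by the fixed factor $\frac{d(\gamma-1)}{\alpha-1}>1$. The claim follows after finitely many steps.

By Morrey's inequality, the functions $f_{a,a'}$ are continuous on $\overline\Omega$, with uniformly bounded oscillation. If $a<1/|\Omega|<a'$, they take the value $H'(1/|\Omega|)$, so they are uniformly bounded. Because $H'(\infty)=\infty$, the density $\rho_*$ is bounded. Letting $a\to0$ shows that it is continuous. If $p'(0)>0$, then $H'(0+)=-\infty$, and $\rho_*$ is bounded away from zero.

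Finally, if $\rho_*>0$ on $\overline\Omega$, then \eqref{trunc} says that $\mu[\rho_*]$ is constant. Since $\Phi[\rho_*]$ is Lipschitz, so is $\rho_*$. \qed

\subsection{Proof of Lemma \ref{key}}\label{pf3}
For $\delta\in(0,1)$ let
\[
\Sigma_\delta=\{\sigma\in\PP\cap W^{1,\infty}(\Omega):\ \delta\le\sigma\le1/\delta,\ |\nabla\sigma|\le1/\delta\}.
\]
By Lemma~\ref{omega}, we can fix $\delta<\frac12$ with $\rho_*\in\Sigma_{2\delta}$. For $\rho\in\K$ and $\sigma\in\Sigma_\delta$ put
\[
h(\rho|\sigma)=\int_\Omega\big(H(\rho)-H(\sigma)-H'(\sigma)(\rho-\sigma)\big),\qquad\HH=\HH(\rho|\sigma)=h(\rho|\sigma)+R_{1/\delta}(\rho).
\]

\emph{Step 1: an estimate relative to any $\sigma\in\Sigma_\delta$.} Let $M_0=4^d/\delta$. Use \eqref{pointwise} on $\{\rho\le M_0\}$ and Lemma~\ref{static}(iii) on its complement. This gives
\begin{equation}\label{CK}
\|\rho-\sigma\|_q^2\le C\HH,\qquad\|\rho\one_{\{\rho>M\}}\|_q^2\le\eps_M\HH\quad\text{for }M\ge M_0 .
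\end{equation}
Write $\Phi[\rho]=\Phi[\sigma]+\G(\rho-\sigma)$. By \eqref{split}, Lemma~\ref{static}(ii) and \eqref{CK}, for a fixed large $M$,
\[
\Big|\int_\Omega\rho\,\nabla\G(\rho-\sigma)\cdot v\Big|\le C\sqrt M\,\HH^{1/2}\W(\rho,\sigma)+\eps_M\HH\le\frac14\HH+C\W^2(\rho,\sigma).
\]
By \ref{A3}, $\Phi[\sigma]$ is bounded in $W^{2,\infty}$ for $\sigma\in\Sigma_\delta$. Taylor's formula on the segment from $x$ to $x-v(x)$ gives
\[
\int_\Omega\rho\nabla\Phi[\sigma]\cdot v\ge\int_\Omega\Phi[\sigma](\rho-\sigma)-C\W^2(\rho,\sigma).
\]
Inserting both bounds in \eqref{window} with $L=1/\delta$, we obtain
\[
\Big\langle\frac34\HH+\int_\Omega\mu[\sigma](\rho-\sigma)\Big\rangle_n\le C_2\Big(\kappa_n+\av{\W^2(\rho,\sigma)}_n\Big),
\]
with $C_2$ independent of $n$ and of $\sigma\in\Sigma_\delta$.

Now apply Lemma~\ref{transport} with $\tau=1/(4C_2)$. For each large $N$ there is $h_0>0$ with the following property. If $h(\rho(t)|\sigma)\le h_0$ for all $t\in[n,n+1]$, then, with $P=P_N$,
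\begin{equation}\label{obs}
\Big\langle\frac12\HH+\int_\Omega\mu[\sigma](\rho-\sigma)\Big\rangle_n\le C_3\Big(\kappa_n+\av{|P(\rho-\sigma)|^2}_n\Big).
\end{equation}
The constant $C_3$ does not depend on $N$.

\emph{Step 2: the comparison states.} Let $w\in L^2$ have mean zero, and let $\zeta$ be as in \ref{N3}. Then
\[
\Big|\int_\Omega w\,\G w\Big|=\Big|\int_\Omega\nabla\zeta\cdot\nabla\G w\Big|\le C\|w\|_2\|\nabla\zeta\|_2 .
\]
The function $H''(\rho_*)$ has a positive lower bound. By \eqref{Hm1}, we can therefore fix a large $N$, admissible in Step 1, and then $A\ge8C_3$, so that
\begin{equation}\label{posdef}
\int_\Omega H''(\rho_*)w^2+\int_\Omega w\,\G w+A|Pw|^2>0\qquad\text{for all such }w\ne0 .
\end{equation}

For $m\in\R^N$ consider the equations
\begin{equation}\label{comp}
\mu[\sigma]=c+A\sum_{j=1}^N(m-P\sigma)_j\,e_j,\qquad\int_\Omega\sigma=1,
\end{equation}
for the unknown $(\sigma,c)\in W^{1,\infty}(\Omega)\times\R$. At $m_*=P\rho_*$ they are solved by $\sigma=\rho_*$ and $c=\mu[\rho_*]$. The function $H'$ extends holomorphically to a neighborhood of the range of $\rho_*$, and $W^{1,\infty}$ is a Banach algebra. So $\sigma\mapsto\mu[\sigma]$ is analytic near $\rho_*$, with values in $W^{1,\infty}$. The linearization of \eqref{comp} is
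\[
(w,c')\mapsto\Big(H''(\rho_*)w+\G w+A\sum_{j=1}^N(Pw)_je_j-c',\ \int_\Omega w\Big).
\]
By \ref{A3}, this is a compact perturbation of the isomorphism $(w,c')\mapsto(H''(\rho_*)w,c')$. It is injective by \eqref{posdef}, hence invertible.

The analytic implicit function theorem gives a solution $\sigma_m\in\Sigma_\delta$ for $m$ near $m_*$, analytic in $m$, with $\sigma_{m_*}=\rho_*$. Define
\[
z(m)=m-P\sigma_m,\qquad\Gamma(m)=F(\sigma_m)+\frac A2|z(m)|^2 .
\]
Then $\Gamma$ is analytic and $\Gamma(m_*)=F(\rho_*)=E_\infty$. By \eqref{comp},
\[
\partial_{m_i}F(\sigma_m)=\int_\Omega\mu[\sigma_m]\,\partial_{m_i}\sigma_m=Az\cdot P\partial_{m_i}\sigma_m ,
\]
so $\nabla\Gamma=Az$. Proposition~\ref{Loj} yields $\theta\in(0,\frac12]$ such that
\begin{equation}\label{LS}
F(\sigma_m)\le\Gamma(m)\le E_\infty+C|z(m)|^{1/(1-\theta)}\qquad\text{for }m\text{ near }m_* .
\end{equation}

\emph{Step 3: conclusion.} Let $n\ge n_0$ and $\W(\rho(n),\rho_*)\le\eta$. Put
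\[
m=P\rho(n),\qquad\sigma=\sigma_m,\qquad z=z(m).
\]
The map $P$ is Lipschitz with respect to $\W$. So for small $\eta$ these objects are defined and \eqref{LS} holds.

If $\eta$ is small and $n_0$ is large, we also have $h(\rho(t)|\sigma)\le h_0$ on $[n,n+1]$. Otherwise this bound would fail at times $t_k\in[n_k,n_k+1]$ with $n_k\to\infty$ and $\W(\rho(n_k),\rho_*)\to0$. But along such a sequence \eqref{strong} holds, and $\sigma_{P\rho(n_k)}\to\rho_*$ uniformly. Hence $h\to0$, a contradiction.

For $t\in[n,n+1]$ write
\[
P(\rho(t)-\sigma)=z+r(t),\qquad r(t)=P(\rho(t)-\rho(n)).
\]
By \eqref{basic}, $|r(t)|^2\le C\kappa_n$. By \eqref{comp},
\[
\int_\Omega\mu[\sigma](\rho-\sigma)=Az\cdot(z+r)\ge\frac A2|z|^2-\frac A2|r|^2 .
\]
On the other hand, $C_3|z+r|^2\le\frac A4|z|^2+2C_3|r|^2$. So \eqref{obs} gives
\begin{equation}\label{control}
\frac12\av\HH_n+\frac A4|z|^2\le C\kappa_n .
\end{equation}
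By Lemma~\ref{static}(ii) and \eqref{CK}, for a.e.\ $t\in[n,n+1]$,
\[
F(\rho)-F(\sigma)=h(\rho|\sigma)+Az\cdot(z+r)+\frac12\int_\Omega(\rho-\sigma)\,\G(\rho-\sigma)\le C\big(\HH+|z|^2+\kappa_n\big).
\]
Since $E$ is nonincreasing, \eqref{control} and \eqref{LS} now give
\[
E(n+1)\le\av E_n\le F(\sigma)+C\kappa_n\le E_\infty+C\kappa_n^{1/(2-2\theta)}+C\kappa_n .
\]
The sequence $\kappa_n$ is bounded and $1/(2-2\theta)\le1$. This proves \eqref{keyineq}. \qed

\subsection{Proof of Theorem \ref{thm}}\label{pf4}
By Lemma~\ref{omega} or by assumption, there is $\rho_*\in\omega(\rho)$ free of vacuum. We use the standard summation argument for discrete gradient systems (cf.\ \cite{AB}).

Suppose that \eqref{keyineq} holds for an index $n$. By \eqref{basic} and the concavity of $s\mapsto s^\theta$,
\[
\nu_0\kappa_{n+1}\le\theta^{-1}e(n+1)^{1-\theta}\big(e(n+1)^\theta-e(n+2)^\theta\big)\le C\sqrt{\kappa_n}\,\big(e(n+1)^\theta-e(n+2)^\theta\big).
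\]
Hence
\[
\sqrt{\kappa_{n+1}}\le\tfrac12\sqrt{\kappa_n}+C_4\big(e(n+1)^\theta-e(n+2)^\theta\big).
\]
If \eqref{keyineq} holds for all $n$ with $n_1\le n\le n_2$, summation gives
\begin{equation}\label{sum}
\sum_{n=n_1}^{n_2+1}\sqrt{\kappa_n}\le2\sqrt{\kappa_{n_1}}+2C_4\,e(n_1)^\theta .
\end{equation}

By \eqref{basic}, $\rho_*$ is a limit point of the sequence $(\rho(n))$. So we can choose $n_1\ge n_0$ with
\[
\W(\rho(n_1),\rho_*)+2\sqrt{\kappa_{n_1}}+2C_4\,e(n_1)^\theta<\eta .
\]
If $\W(\rho(n),\rho_*)\le\eta$ for $n_1\le n\le n_2$, then Lemma~\ref{key}, \eqref{sum} and \eqref{basic} give the same bound for $n=n_2+1$. By induction, \eqref{keyineq} holds for all $n\ge n_1$, and $\sum_n\sqrt{\kappa_n}<\infty$.

Thus $\rho(t)$ converges with respect to $\W$, necessarily to $\rho_\infty=\rho_*$. By Lemma~\ref{omega}, the convergence holds in $L^1$ and $F(\rho(t))\to E_\infty$. The kinetic energy equals $E(t)-F(\rho(t))$ for a.e.\ $t$, so its essential limit is zero.

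It remains to prove the rates. For $t\ge n\ge n_1$, estimate \eqref{sum} started at $n$, together with \eqref{basic}, gives
\[
\W(\rho(t),\rho_\infty)\le\sum_{j\ge n}\sqrt{\kappa_j}\le C\,e(n)^\theta .
\]
Moreover, by \eqref{keyineq} and \eqref{basic}, there is $c>0$ such that
\[
e(n+1)+c\,e(n+1)^{2-2\theta}\le e(n)\qquad\text{for }n\ge n_1.
\]
If $\theta=\frac12$, this is exponential decay. If $\theta<\frac12$, let $B_n=Bn^{-1/(1-2\theta)}$. For large $B$ we have $B_{n_1}\ge e(n_1)$ and $B_{n+1}+cB_{n+1}^{2-2\theta}\ge B_n$ for all $n\ge1$. Since $s\mapsto s+cs^{2-2\theta}$ is increasing, induction gives $e(n)\le B_n$ for $n\ge n_1$. \qed

\section{Conclusions and future developments}\label{concl}
For isothermal gases, and for the other pressures with $p'(0)>0$ considered here, the energy inequality alone forces every global weak solution to select one equilibrium. The \L ojasiewicz inequality is applied to a regular comparison state, and by \eqref{control} the dissipation bounds the error made in replacing the solution by that state.

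Three cases are not covered. The first is an isentropic gas all of whose limit points contain vacuum. There Lemma~\ref{omega} gives strong convergence to the set of equilibria, but we do not prove that the limit is unique. The second is a non-convex container, where the sign behind \eqref{wall} is lost. The third is the whole space with a confining potential, which would require a weighted version of Lemma~\ref{transport}.

\appendix
\section{Some technical lemmas}

\subsection{A lemma on sublevel sets of the internal energy}

\begin{lemma}\label{static}
Let $\K=\{\rho\in\PP:U(\rho)\le C_0\}$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item The set $\K$ is compact for $\W$, and $\W$-convergence in $\K$ is weak convergence in $L^1$. On $\K$, the functional $U$ is lower semicontinuous and $F-U$ is continuous.
\item $\|\G w\|_{q'}+\|\nabla\G w\|_{q'}\le C\|w\|_q$ for all $w\in L^q(\Omega)$.
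\item $\|\rho\one_{\{\rho>M\}}\|_q^2\le\eps_M\int_{\{\rho>M\}}\rho^{1/d}p(\rho)$ for all $\rho\in\K$ and $M\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integral $\int\rho\log_+\rho$ is bounded on $\K$, so $\K$ is equi-integrable. By the Dunford--Pettis theorem and the convexity of $H$, only the continuity of $\iint G\rho\rho$ needs proof. As $G$ is continuous off the diagonal, it suffices to show that
\[
\sup_{\rho\in\K}\iint_{\{|x-y|<\tau\}}|G(x,y)|\rho(x)\rho(y)\,dx\,dy\to0\qquad\text{as }\tau\to0 .
\]

Let $\alpha\le1$ and $r=|x-y|<1$. Distinguishing whether $\rho(y)\ge r^{-1/2}$ or not, we find
\[
\rho(y)\log(1/r)\le2\rho(y)\log_+\rho(y)+r^{-1/2}\log(1/r).
\]
Hence the double integral is at most $C\sup_y\int_{B_\tau(y)\cap\Omega}\rho+o(1)$, which tends to zero uniformly on $\K$.

Let $\alpha>1$. Then $\K$ is bounded in $L^\gamma$. Choose $\beta\in(\alpha-1,d)$ with $1+\beta/d\le\gamma$. Since $\frac{2d}{2d-\beta}\le1+\frac\beta d$, the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} gives
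\[
\iint|x-y|^{-\beta}\rho(x)\rho(y)\le C\|\rho\|_{2d/(2d-\beta)}^2\le C .
\]
So the integral over $\{|x-y|<\tau\}$ is $O(\tau^{\beta-\alpha+1})$.

(ii) This is the same inequality with exponent $\alpha$, because $|G|+|\nabla_xG|\le C|x-y|^{-\alpha}$.

(iii) Let $a=\int_{\{\rho>M\}}\rho$. Then $a\le C/\log M$, and we may assume $a>0$. Apply Jensen's inequality with the probability density $a^{-1}\rho\one_{\{\rho>M\}}$ and the power $2/q$. Since $2(q-1)/q=\alpha/d$, we get
\[
\|\rho\one_{\{\rho>M\}}\|_q^2\le a^{1-\alpha/d}\int_{\{\rho>M\}}\rho^{1+\alpha/d}.
\]
Finally, $r^{1+\alpha/d}\le Cr^{1/d}p(r)$ for $r\ge1$. This follows from \ref{A2} if $\alpha\le1$, and from \ref{A3} if $\alpha>1$.
\end{proof}

\subsection{A transport inequality with small constant}
We use the notation of Section~\ref{pf3}. Set $H(r|s)=H(r)-H(s)-H'(s)(r-s)$. The function $H''$ is positive and continuous on $(0,\infty)$, and $H$ is superlinear. Hence, for $s\in[\delta,1/\delta]$ and $M\ge2/\delta$,
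\begin{equation}\label{pointwise}
(r-s)^2\le C_MH(r|s)\quad\text{if }0\le r\le M,\qquad r\le\eps_MH(r|s)\quad\text{if }r>M .
\end{equation}

\begin{lemma}\label{transport}
There is a constant $C_\delta$ with the following property. For every $\tau>0$ and every sufficiently large $N$, there is $h_0>0$ such that
\[
\W^2(\rho,\sigma)\le\tau\,h(\rho|\sigma)+C_\delta|P_N(\rho-\sigma)|^2
\]
for all $\rho\in\PP$ and $\sigma\in\Sigma_\delta$ with $h(\rho|\sigma)\le h_0$.
\end{lemma}

\begin{proof}
Write $h=h(\rho|\sigma)$. For $M\ge2/\delta$ put
\[
a=\int_{\{\rho>M\}}\rho,\qquad\tilde\rho=\rho\one_{\{\rho\le M\}}+a\sigma\in\PP,\qquad w=\tilde\rho-\sigma .
\]
By \eqref{pointwise}, $a\le\eps_Mh$. Only a mass $a$ has been moved, so
\[
\W^2(\rho,\tilde\rho)\le Ca,\qquad|P_Nw|\le|P_N(\rho-\sigma)|+C_Na .
\]
We have $w=(\rho-\sigma)\one_{\{\rho\le M\}}-\sigma\one_{\{\rho>M\}}+a\sigma$ and $|\{\rho>M\}|\le a\le1$. Hence \eqref{pointwise} also gives $\|w\|_2^2\le C_Mh$.

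We now argue as in \cite{Peyre}. Let $\zeta$ be as in \ref{N3}. The curve $s\mapsto\sigma+sw$, $0\le s\le1$, solves the continuity equation with flux $\nabla\zeta$, and $\sigma+sw\ge(1-s)\delta$. By \ref{N2},
\[
\W(\tilde\rho,\sigma)\le\|\nabla\zeta\|_2\int_0^1\frac{ds}{\sqrt{(1-s)\delta}}=2\delta^{-1/2}\|\nabla\zeta\|_2 .
\]
With \eqref{Hm1} we conclude that
\[
\W^2(\rho,\sigma)\le C_\delta\big(\eps_M+C_M\lambda_{N+1}^{-1}+C_N^2\eps_M^2h\big)h+C_\delta|P_N(\rho-\sigma)|^2 .
\]
It remains to choose first $M$ large, then $N$ large, and finally $h_0$ small.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACC0} D. Amadori, F. A. Chiarello, C. Christoforou, \emph{Euler-flocking system with nonlocal dissipation in 1D: periodic entropy solutions}, arXiv:2410.20493.
\bibitem{ACC} D. Amadori, C. Christoforou, G. Cipollone, \emph{Decay of periodic entropy solutions to Euler-alignment systems with non-constant kernel}, arXiv:2606.14446.
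\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{AB} H. Attouch, J. Bolte, \emph{On the convergence of the proximal algorithm for nonsmooth functions involving analytic features}, Math. Program. 116 (2009).
\bibitem{CL} E. Carlen, M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992).
\bibitem{CCKT} J. A. Carrillo, Y.-P. Choi, D. Koo, O. Tse, \emph{Exponential and algebraic decay in Euler--alignment system with nonlocal interaction forces}, arXiv:2510.14123.
\bibitem{CCT} J. A. Carrillo, Y.-P. Choi, O. Tse, \emph{Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces}, Comm. Math. Phys. 365 (2019).
\bibitem{CFGS} J. A. Carrillo, E. Feireisl, P. Gwiazda, A. \'Swierczewska-Gwiazda, \emph{Weak solutions for Euler systems with non-local interactions}, J. Lond. Math. Soc. 95 (2017).
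\bibitem{CGPS} J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis, A. Schlichting, \emph{Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus}, Arch. Ration. Mech. Anal. 235 (2020).
\bibitem{CWZ} J. A. Carrillo, A. Wr\'oblewska-Kami\'nska, E. Zatorska, \emph{On long-time asymptotics for viscous hydrodynamic models of collective behavior with damping and nonlocal interactions}, Math. Models Methods Appl. Sci. 29 (2019).
\bibitem{CJS} B. Choi, S. Jeong, G. Seo, \emph{Wasserstein--\L ojasiewicz inequalities and asymptotics of McKean--Vlasov equation}, arXiv:2511.23361.
\bibitem{Choi} Y.-P. Choi, \emph{The global Cauchy problem for compressible Euler equations with a nonlocal dissipation}, arXiv:1801.04683.
\bibitem{CJL} Y.-P. Choi, J. Jung, Y. Lee, \emph{Damped Euler system with attractive Riesz interaction forces}, arXiv:2309.00210.
\bibitem{Cor} D. Cordero-Erausquin, \emph{Sur le transport de mesures p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I 329 (1999).
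\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann, M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001).
\bibitem{FLP} E. Feireisl, Ph. Lauren\c cot, H. Petzeltov\'a, \emph{On convergence to equilibria for the Keller--Segel chemotaxis model}, J. Differential Equations 236 (2007).
\bibitem{FS} E. Feireisl, F. Simondon, \emph{Convergence for semilinear degenerate parabolic equations in several space dimensions}, J. Dynam. Differential Equations 12 (2000).
\bibitem{GG} H. Gajewski, J. A. Griepentrog, \emph{A descent method for the free energy of multicomponent systems}, Discrete Contin. Dyn. Syst. 15 (2006).
\bibitem{GP} M. Grasselli, A. Poiatti, \emph{Asymptotic stabilization of weak solutions to phase-field equations with non-degenerate mobility and singular potential}, arXiv preprint, March 2026.
\bibitem{HJ} A. Haraux, M. A. Jendoubi, \emph{Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity}, Calc. Var. Partial Differential Equations 9 (1999).
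\bibitem{HMP} F. Huang, P. Marcati, R. Pan, \emph{Convergence to the Barenblatt solution for the compressible Euler equations with damping and vacuum}, Arch. Ration. Mech. Anal. 176 (2005).
\bibitem{KMT} T. K. Karper, A. Mellet, K. Trivisa, \emph{Hydrodynamic limit of the kinetic Cucker--Smale flocking model}, Math. Models Methods Appl. Sci. 25 (2015).
\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES notes, 1965.
\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997).
\bibitem{PZ} R. Pan, K. Zhao, \emph{Initial boundary value problem for compressible Euler equations with damping}, Indiana Univ. Math. J. 57 (2008).
\bibitem{Peyre} R. Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. 24 (2018).
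\bibitem{San} F. Santambrogio, \emph{Optimal Transport for Applied Mathematicians}, Birkh\"auser, 2015.
\bibitem{Serre} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
\bibitem{STW} T. C. Sideris, B. Thomases, D. Wang, \emph{Long time behavior of solutions to the 3D compressible Euler equations with damping}, Comm. Partial Differential Equations 28 (2003).
\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).
\end{thebibliography}

\end{document}
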